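\documentclass[12pt,twoside,a4paper]{amsart}
\usepackage{amssymb,a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmprime}{Theorem 5$'$}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title{Sharp endpoint estimates for Riesz projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Riesz projection of a function bounded by $1$ on $\T^n$ is studied. It is shown that the largest possible measure of the set where it exceeds $\lambda$ is comparable to $\exp(-\pi(n!\,\lambda)^{1/n})$. Consequently, the norm from $L^\infty(\T^n)$ to $L^p(\T^n)$ is asymptotic to $(np/(\pi e))^n/n!$ as $p\to\infty$, which solves a problem left open by Marzo and Seip. For all $n$ and all $p\ge2$, this norm is proved to be within a factor $C\sqrt n$ of the norm on $L^p(\T^n)$. It is also shown that the weak type $(1,1)$ norm of the Riesz projection on the circle equals $1$.
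\end{abstract}

\maketitle

\section{Introduction}

How large can the Riesz projection of a bounded function of several variables be? In one variable, the answer comes from Zygmund's theorem on the exponential integrability of conjugate functions \cite[Chapter VII]{Zyg}, which gives the best constant in the exponent. In $n$ variables, a tail bound of the form $\exp(-c\lambda^{1/n})$ is classical, but to our knowledge the best $c$ has not been found for any $n>1$. We determine it here, together with the extremal tail up to a constant factor.

Let $\sigma_n$ be normalized Haar measure on $\T^n$. The Riesz projection is
\[ P_n^+f(\zeta)=\sum_{\alpha_1,\dots,\alpha_n\ge0}\hat f(\alpha)\zeta^\alpha, \]
and $\|P_n^+\|_{q,p}$ stands for its norm from $L^q(\T^n)$ to $L^p(\T^n)$. Functions are complex valued. Hollenbeck and Verbitsky \cite{HV} proved that
\begin{equation}\label{HV}
\|P_n^+\|_{p,p}=\Big(\sin\frac\pi p\Big)^{-n},\qquad 1<p<\infty .
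\end{equation}
Marzo and Seip \cite{MS} showed that $\|P_1^+\|_{\infty,p}\sim p/(\pi e)$ as $p\to\infty$. For $n>1$, they placed the limit points of $p^{-n}\|P_n^+\|_{\infty,p}$ between $(\pi e)^{-n}$ and $\pi^{-n}$, and observed that no sufficiently sharp John--Nirenberg inequality was available to narrow the gap. They also asked whether $\|P_n^+\|_{q,p}$ can stay bounded as $n\to\infty$ when $q>p>2$. Konyagin, Queff\'elec, Saksman, and Seip \cite{KQSS} proved that it cannot, without finding the rate of growth. The range in which the norm equals $1$ is studied in \cite{BLS}; for $n=1$ it was recently determined by Fu and Li \cite{FL}.

There are four main results. The first is the missing John--Nirenberg inequality:
\[ \sup_{\|f\|_\infty\le1}\sigma_n\big(|P_n^+f|>\lambda\big)\asymp \exp\big(-\pi(n!\,\lambda)^{1/n}\big). \]
Here and below, $\asymp$ means that the ratio of the two sides lies between positive constants depending only on $n$. The second result gives
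\[ \lim_{p\to\infty}p^{-n}\|P_n^+\|_{\infty,p}=\frac{n^n}{n!\,(\pi e)^n}, \]
as well as the corresponding limit for $\|P_n^+\|_{q,p}$ with arbitrary $q\ge p$. Thus neither bound in \cite{MS} is sharp when $n>1$, and products of functions of one variable fall short by the factor $n^n/n!$. The third result says that $\|P_n^+\|_{\infty,p}$ grows with $n$ at exactly the exponential rate in \eqref{HV}. The fourth identifies the best constant in the weak type $(1,1)$ inequality for $P_1^+$.

Sections 2--5 treat these results in turn, and Section 6 collects some comments.

\section{The distribution of $P_n^+f$ when $f$ is bounded}

Put $\omega_n(r)=r^n/(n!\,\pi^n)$. We call $\Phi:[0,\infty)\to[0,\infty)$ \emph{admissible} if $\Phi(0)=0$ and $x\mapsto\Phi(\sqrt x)$ is convex. Such a function is convex and nondecreasing.

\begin{theorem}\label{main}
Uniformly in admissible $\Phi$ and in $\lambda>0$, we have
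\begin{align}
\sup_{\|f\|_\infty\le1}\int_{\T^n}\Phi(|P_n^+f|)\,d\sigma_n&\asymp\int_0^\infty\Phi(\omega_n(r))e^{-r}\,dr, \label{phi}\\
\sup_{\|f\|_\infty\le1}\sigma_n\big(|P_n^+f|>\lambda\big)&\asymp \exp\big(-\pi(n!\,\lambda)^{1/n}\big). \label{tail}
\end{align}
The integrals $\int\exp(c|P_n^+f|^{1/n})\,d\sigma_n$ are bounded on the unit ball of $L^\infty(\T^n)$ if and only if $c<\pi(n!)^{1/n}$.
\end{theorem}

We begin with the upper bounds. For $f$ in $L^2(\T)$, write $f=g+\bar h$ with $g=P_1^+f$. Then $g$ and $h$ are in $H^2$, and $s=gh$ is an $H^1$ function with $s(0)=0$. On $\T$ we have
\begin{equation}\label{id}
|f|^2=(|g|-|h|)^2+2(|s|+\re s).
\end{equation}
The idea of working with the product $gh$ is taken from \cite{HV} and \cite{FL}. It yields the following complex version of an estimate of Stein and Weiss \cite{SW}.

\begin{lemma}\label{one}
If $E\subset\T$ and $|f|\le 1_E$, then
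\[ \sigma_1\big(|P_1^+f|>\lambda\big)\le\sigma_1(E)\,e^{-\pi(\lambda-3)},\qquad\lambda\ge3. \]
\end{lemma}

\begin{proof}
Write $\sqrt s=x+iy$; the choice of sign will not matter. Since $|s|+\re s=2x^2$, the identity \eqref{id} shows that $|x|\le1/2$ on $\T$ and that $x=0$ on $\T\setminus E$. The expression $|s|+\re s$ is convex in $s$, so $|x|\le 1/2$ holds in the whole disc. The function $w=\cos(\pi\sqrt s)$ is therefore analytic in the disc and satisfies
\[ w(0)=1,\qquad \re w=\cos\pi x\cosh\pi y\ge0,\qquad |w|\ge\sinh\pi|y|. \]
On $\T\setminus E$ it is real and at least $1$.

We now use Kolmogorov's classical argument. For $R>1$, the bounded analytic function $k=w/(w+R)$ has nonnegative real part, and $\re k\ge1/2$ where $|w|\ge R$. On $\T\setminus E$ we have $k\ge k(0)=1/(1+R)$. Hence, almost everywhere on $\T$,
\[ \re k-k(0)\ge\Big(\frac12-\frac1{1+R}\Big)1_{\{|w|\ge R\}}-\frac{1_E}{1+R}. \]
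The left-hand side has mean zero, so $\sigma_1(|w|\ge R)\le2\sigma_1(E)/(R-1)$.

Finally, $|g|\le1+\min(|g|,|h|)\le1+|s|^{1/2}\le 3/2+|y|$. We may thus take $R=\sinh\pi(\lambda-3/2)$, for which $2/(R-1)\le e^{-\pi(\lambda-3)}$ when $\lambda\ge3$.
\end{proof}

Next we iterate this estimate at the level of the decreasing rearrangement $f^*$. The method is that of O'Neil and Weiss \cite{OW}; see also Bagby's treatment of the strong maximal function \cite{Bag}. We include a parameter $0\le\gamma\le1/4$, which may be taken to be $0$ until the end of Section 3. Define
\[ J_0(r)=e^{\gamma r},\qquad J_k(r)=\int_0^rJ_{k-1}(\rho)\,d\rho\quad(k\ge1). \]

\begin{lemma}\label{upper}
If $f^*(t)\le t^{-\gamma}$ for $0<t<1$, then
\[ (P_n^+f)^*(e^{-r})\le\pi^{-n}J_n(r)+C_n\sum_{k<n}J_k(r),\qquad r>0, \]
where $C_n$ depends only on $n$.
\end{lemma}

\begin{proof}
Let $R_j$ be the Riesz projection in the $j$th variable, so that $P_n^+=R_n\cdots R_1$. By Fubini's theorem, Lemma \ref{one} holds for $R_j$ on $\T^n$. Suppose that $|f|\le1_E$ and $\sigma_n(A)=t>0$. We claim that
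\begin{equation}\label{B}
\frac1t\int_A|R_jf|\,d\sigma_n\le B\Big(\frac{\sigma_n(E)}t\Big),\qquad
B(x)=\begin{cases}\sqrt x,&x<1,\\ 4+\pi^{-1}\log x,&x\ge1.\end{cases}
\end{equation}
Put $x=\sigma_n(E)/t$. For $x<1$, use the Cauchy--Schwarz inequality and $\|R_jf\|_2\le\|f\|_2$. For $x\ge1$, Lemma \ref{one} bounds the left-hand side by $\lambda+\pi^{-1}xe^{-\pi(\lambda-3)}$, and we choose $\lambda=3+\pi^{-1}\log x$.

Suppose now that $f^*(e^{-\rho})\le Q(\rho)$, where $Q$ is a combination of the functions $J_k$ with nonnegative coefficients. Then $\sigma_n(|f|>Q(\rho))\le e^{-\rho}$. We write
\[ f=\int_0^\infty\frac f{|f|}1_{\{|f|>y\}}\,dy \]
and apply \eqref{B} for each $y$. As $B$ is increasing, this gives
\begin{align*}
(R_jf)^*(e^{-r})&\le Q(0)B(e^r)+\int_0^\infty B(e^{r-\rho})Q'(\rho)\,d\rho\\
&=\frac1\pi\int_0^rQ(\rho)\,d\rho+4Q(r)+\int_0^\infty e^{-\rho/2}Q'(r+\rho)\,d\rho .
\end{align*}
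We have $J_0'=\gamma J_0$, $J_k'=J_{k-1}$, and
\[ J_k(r+\rho)=\sum_{l<k}\frac{\rho^l}{l!}J_{k-l}(r)+J_k(\rho)J_0(r). \]
Therefore, if $Q$ involves only $J_0,\dots,J_k$, then the last two terms are combinations of $J_0,\dots,J_k$ with nonnegative coefficients that are controlled uniformly in $\gamma$. The first term replaces each $J_l$ by $J_{l+1}/\pi$. The lemma follows after $n$ steps, starting from $Q=J_0$.
\end{proof}

The main point is that nothing is lost in this iteration. Product functions do not show this: on a set of measure $e^{-r}$, they reach only about $(r/n)^n/\pi^n$, because $r$ must be divided between the variables. We use instead functions of $|x_1\cdots x_n|$, on which $P_n^+$ acts essentially as the $n$th power of an operator in one variable. We then fill the torus with many small random copies of such a function. The construction draws on three classical ideas: the power functions of Gohberg and Krupnik \cite{GK}, Bohr's hyperbolic staircases in differentiation theory (see \cite{Saks}), and Stein's random translations \cite{Stein}.

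For $0\le\theta\le1/2$ and $0\le\gamma\le1/4$, set
\[ m_\theta(z)=\frac{1+\cos\pi(z-\theta)}{2\sin\pi z},\qquad
\varphi(t)=\frac1{2\pi i}\int_{\re z=1/2}\Gamma(z-\gamma)\,m_\theta(z)^n\,t^{-z}\,dz\quad(t>0). \]

\begin{lemma}\label{lower}
\textup{(a)} If $\gamma=0$ and $\Phi$ is admissible, then
\[ \sup_{\|f\|_\infty\le1}\int_{\T^n}\Phi(|P_n^+f|)\,d\sigma_n\ge\int_0^\infty\Phi(|\varphi(t)|)\,dt. \]
\textup{(b)} If $2\le p\le q<\infty$ and $q\gamma<1$, then $\Gamma(1-q\gamma)^{1/q}\|P_n^+\|_{q,p}\ge\|\varphi\|_{L^p(0,\infty)}$.
\end{lemma}

\begin{proof}
\emph{Step 1: functions of $|x_1\cdots x_n|$.}
Let $\tilde u(z)=\int_0^\infty u(t)t^{z-1}dt$, $\re z=1/2$, be the Mellin transform on $L^2(0,\infty)$. The function $m_\theta$ is bounded and continuous on this line. Hence $\widetilde{Ku}=m_\theta\tilde u$ defines a bounded operator $K$, and $\varphi=K^n(t^{-\gamma}e^{-t})$.

Let $P$ denote the Riesz projection on $\R$ or on $\R^n$. For $f$ in $L^2(\R)$, let $f_\pm$ be the Mellin transform of $t\mapsto f(\pm t)$. On $\R$ we have $P=(I+iH)/2$, where $H$ has kernel $1/(\pi(x-y))$. The classical integrals
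\[ \mathrm{p.v.}\int_0^\infty\frac{y^{-z}}{1-y}\,dy=-\pi\cot\pi z,\qquad\int_0^\infty\frac{y^{-z}}{1+y}\,dy=\frac\pi{\sin\pi z} \]
then give
\[ (Pf)_+=\frac{e^{i\pi z}f_+-f_-}{2i\sin\pi z},\qquad (Pf)_-=e^{-i\pi z}(Pf)_+ . \]
Define unimodular functions on $\R$ by $a=1$, $b=-ie^{i\pi\theta}$ on the positive half-line and $a=-e^{i\pi\theta}$, $b=-i$ on the negative half-line. Since
\[ ie^{-i\pi\theta}\big(1+e^{i\pi(\theta-z)}\big)\frac{e^{i\pi z}+e^{i\pi\theta}}{2i\sin\pi z}=2m_\theta(z), \]
we get
\begin{equation}\label{K}
\big\la P\big(a\,u(|x|)\big),\,b\,v(|x|)\big\ra=2\la Ku,v\ra,\qquad u,v\in L^2(0,\infty).
\end{equation}

On $\R^n$, we write $a(x)=\prod a(x_j)$, $b(x)=\prod b(x_j)$, and $\tau(x)=|x_1\cdots x_n|$. For $R,T>0$, let
\[ \Omega=\{x:\ 1\le|x_j|\le e^R\text{ for }j<n,\ \ \tau(x)\le T\}. \]
This set is bounded, and $\tau$ carries Lebesgue measure on $\Omega$ to $W\,dt$ on $[0,T]$, where $W=2^nR^{n-1}$. Let $u$ and $v$ be $L^2$ functions supported in $[0,T]$. The $n$-fold Mellin transform of $u(\tau)1_\Omega$ on $(0,\infty)^n$ is
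\[ \tilde u(z_n)\prod_{j<n}\int_0^Re^{(z_j-z_n)y}\,dy. \]
Let $\mathcal F_R(\xi)=(2\pi R)^{-1}|\int_0^Re^{i\xi y}dy|^2$ be the Fej\'er kernel, and regard $m_\theta$, $\tilde u$, $\tilde v$ as functions of $\xi=\operatorname{Im}z$. By \eqref{K} in each variable and Plancherel's theorem,
\begin{equation}\label{R}
\frac1W\big\la P(a\,u(\tau)1_\Omega),\,b\,v(\tau)1_\Omega\big\ra
=\frac1{2\pi}\int_\R m_\theta\,(m_\theta*\mathcal F_R)^{n-1}\,\tilde u\,\bar{\tilde v}\,d\xi .
\end{equation}
By dominated convergence, this tends to $\la K^nu,v\ra$ as $R\to\infty$.

\emph{Step 2: passage to the torus.}
Let $M>T+1$ be a large integer and put $\epsilon=(MW)^{-1/n}$. We transplant $a$, $b$, $\tau$ from $\Omega$ to $\T^n$ by the map $x\mapsto(e^{2\pi i\epsilon x_1},\dots,e^{2\pi i\epsilon x_n})$, which is injective on $\Omega$ for large $M$. Off the image of $\Omega$ we set $\tau=\infty$, and we interpret $a\,u(\tau)$ and $b\,v(\tau)$ as $0$ there. Then
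\begin{equation}\label{dist}
\sigma_n(\tau\le t)=t/M,\qquad 0\le t\le T.
\end{equation}
If $f$ and $g$ are $L^2$ functions of bounded support in $\R^n$, then
\[ \epsilon^n\sum_{\alpha_1,\dots,\alpha_n\ge0}\hat f(\epsilon\alpha)\overline{\hat g(\epsilon\alpha)}\to\la Pf,g\ra\qquad(\epsilon\to0). \]
Indeed, for smooth functions this is convergence of Riemann sums, and for small $\epsilon$ both sides are at most $\|f\|_2\|g\|_2$ in modulus. It follows that $M\la P_n^+(a\,u(\tau)),b\,v(\tau)\ra$ converges to the left-hand side of \eqref{R} as $M\to\infty$.

We apply this with $u=t^{-\gamma}e^{-t}1_{[0,T]}$. We may replace $u$ by
\[ u_M(t)=t^{-\gamma}(1-t/M)^{M-1}1_{[0,T]}(t), \]
because by \eqref{dist} the error is at most $\|u-u_M\|_2\|v\|_2$, which tends to $0$. Thus, for every $v$ in $L^2(0,\infty)$ of bounded support,
\begin{equation}\label{lim}
\lim_{T\to\infty}\ \lim_{R\to\infty}\ \lim_{M\to\infty}M\big\la P_n^+(a\,u_M(\tau)),\,b\,v(\tau)\big\ra=\la\varphi,v\ra .
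\end{equation}

\emph{Step 3: filling the torus.}
Choose independently $M$ uniformly distributed points $\eta_1,\dots,\eta_M$ in $\T^n$ and $M$ random signs $\delta_1,\dots,\delta_M$. Define
\[ F_i(\zeta)=(a\tau^{-\gamma})(\zeta\bar\eta_i)\quad\text{if }\ \tau(\zeta\bar\eta_i)<\tau(\zeta\bar\eta_j)\ \text{ for all }j\ne i, \]
and $F_i(\zeta)=0$ otherwise. Put $F=\sum_i\delta_iF_i$. The functions $F_i$ have disjoint supports, so $|F|\le1$ when $\gamma=0$. By \eqref{dist},
\begin{equation}\label{cond}
\E\big(F_i(\zeta)\mid\eta_i\big)=(a\,u_M(\tau))(\zeta\bar\eta_i),\qquad
\E\|F\|_q^q=\int_0^Tt^{-q\gamma}\Big(1-\frac tM\Big)^{M-1}dt .
\end{equation}

The function $x\mapsto\Phi(\sqrt x)$ is convex and vanishes at $0$, so it is superadditive. Averaging over the signs, we obtain pointwise
\[ \E_\delta\,\Phi(|P_n^+F|)\ge\Phi\Big(\big(\textstyle\sum_i|P_n^+F_i|^2\big)^{1/2}\Big)\ge\sum_i\Phi(|P_n^+F_i|). \]
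Jensen's inequality, \eqref{cond}, and translation invariance now give
\begin{equation}\label{fill}
\E\int\Phi(|P_n^+F|)\,d\sigma_n\ge M\int\Phi\big(|P_n^+(a\,u_M(\tau))|\big)\,d\sigma_n .
\end{equation}

Fix $S>1$ and take $T>S$. Let $v=\Phi'(|\varphi|)\varphi/|\varphi|$ on $[1/S,S]$, where $\Phi'$ is the right derivative. Let $v=0$ elsewhere and at the zeros of $\varphi$. By convexity,
\[ \Phi(|w|)\ge\Phi(|\varphi(t)|)+\re\big((w-\varphi(t))\overline{v(t)}\big) \]
for all complex $w$ and $1/S\le t\le S$. We use this with $t=\tau$ and $w=\bar b\,P_n^+(a\,u_M(\tau))$, and integrate over the set where $1/S\le\tau\le S$. The right-hand side of \eqref{fill} is then seen to be at least
\[ \int_{1/S}^S\Phi(|\varphi|)\,dt+\re\Big(M\big\la P_n^+(a\,u_M(\tau)),b\,v(\tau)\big\ra-\la\varphi,v\ra\Big). \]
Part (a) follows from \eqref{lim} on letting $S\to\infty$.

For (b), take $\Phi(x)=x^p$ and note that $\E\|P_n^+F\|_p^p\le\|P_n^+\|_{q,p}^p(\E\|F\|_q^q)^{p/q}$. By \eqref{cond}, the limit of $\E\|F\|_q^q$ as $M\to\infty$ is at most $\Gamma(1-q\gamma)$.
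\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We take $\gamma=0$, so that $J_k(r)=r^k/k!$. If $\|f\|_\infty\le1$, then Lemma \ref{upper} gives $(P_n^+f)^*(e^{-r})\le\omega_n(r+C)$ with $C$ depending only on $n$. Hence
\begin{equation}\label{up}
\int\Phi(|P_n^+f|)\,d\sigma_n\le e^C\int_0^\infty\Phi(\omega_n(r))e^{-r}\,dr
\end{equation}
for every nonnegative nondecreasing $\Phi$. This proves the upper bounds in \eqref{phi} and \eqref{tail}, and the exponential integrability for $c<\pi(n!)^{1/n}$.

For the lower bounds, take also $\theta=0$. Then $m_0(z)=\frac12\cot(\pi z/2)$. When we move the line of integration to $\re z=-1/2$, we pass only the pole at $0$, where $\Gamma(z)m_0(z)^n\sim\pi^{-n}z^{-n-1}$. Thus $\varphi(e^{-r})$ is a polynomial in $r$ with leading term $\omega_n(r)$, plus an error $O(e^{-r/2})$. Enlarging $C$, we get $|\varphi(e^{-r})|\ge\omega_n(r-C)$ for $r\ge C$. Lemma \ref{lower}(a) now completes the proof of \eqref{phi}. The choice $\Phi(x)=\sum_{k\ge2n}c^kx^{k/n}/k!$ shows that the exponential integrals are unbounded when $c\ge\pi(n!)^{1/n}$.

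By monotonicity, it suffices to prove the lower bound in \eqref{tail} for $\lambda=\omega_n(\Lambda)$ with $\Lambda\ge1$. The function $\Phi(x)=(x^2-\lambda^2)_+$ is admissible, and
\[ \int_0^\infty\Phi(\omega_n(r))^ke^{-r}\,dr\asymp\Lambda^{k(2n-1)}e^{-\Lambda},\qquad k=1,2. \]
Choose $f$ for which the integral in \eqref{phi} is at least half the supremum. By the Cauchy--Schwarz inequality and \eqref{up} applied to $\Phi^2$,
\[ \sigma_n(|P_n^+f|>\lambda)\ge\frac{\big(\int\Phi(|P_n^+f|)\,d\sigma_n\big)^2}{\int\Phi(|P_n^+f|)^2\,d\sigma_n}\ge c_ne^{-\Lambda} \]
with $c_n>0$. Since $\Lambda=\pi(n!\,\lambda)^{1/n}$, this is the desired bound.
\end{proof}

\section{The norms $\|P_n^+\|_{q,p}$ for large $p$}

\begin{theorem}\label{largep}
Uniformly for $2\le p<\infty$, we have
\[ \|P_n^+\|_{\infty,p}^p\asymp\frac{\Gamma(np+1)}{(n!\,\pi^n)^p}. \]
In particular, $\lim_{p\to\infty}p^{-n}\|P_n^+\|_{\infty,p}=n^n/(n!\,(\pi e)^n)$.
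\end{theorem}

\begin{proof}
Apply \eqref{phi} with $\Phi(x)=x^p$, and then use Stirling's formula.
\end{proof}

The same two lemmas describe the whole transition from this limit to \eqref{HV}. For $0\le\kappa\le1$, put
\[ I_\kappa(s)=\frac1{(n-1)!}\int_0^sr^{n-1}e^{\kappa(s-r)}\,dr,\qquad A_n(\kappa)=\sup_{s>0}e^{-s}I_\kappa(s). \]
Then $A_n(0)=n^ne^{-n}/n!$ and $A_n(1)=1$.

\begin{thmprime}
If $p\le q\le\infty$, $p\to\infty$, and $p/q\to\kappa$, then $(\pi/p)^n\|P_n^+\|_{q,p}\to A_n(\kappa)$.
\end{thmprime}

\begin{proof}
The upper bound follows from \eqref{HV} when $\kappa=1$. If $\kappa<1$, fix $\kappa'$ in $(\kappa,1)$ and put $\gamma=\kappa'/p$. For large $p$, Lemma \ref{upper} applies to every $f$ with $\|f\|_q\le1$. The function $e^{-s}p^{-k}J_k(ps)$ does not depend on $p$ and decays exponentially. For $k=n$ it equals $e^{-s}I_{\kappa'}(s)$. The norm of $J_k$ in $L^p(e^{-r}dr)$ is therefore $O(p^k)$, and for $k=n$ it is $(A_n(\kappa')+o(1))p^n$. We get the upper bound by letting $\kappa'\to\kappa$.

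The lower bound follows from Theorem \ref{largep} when $\kappa=0$. If $\kappa>0$, fix $\kappa'$ in $(0,\kappa)$ and use Lemma \ref{lower}(b) with $\theta=0$ and $\gamma=\kappa'/p$. Then $\Gamma(1-q\gamma)^{1/q}\to1$. We move the line of integration to $\re z=-1/2$, collect the residues at $0$ and $\gamma$, and substitute $z=w/p$. Locally uniformly in $s>0$, this gives
\[ \Big(\frac\pi p\Big)^n\varphi(e^{-ps})\to\frac1{2\pi i}\int_{|w|=2}\frac{e^{sw}}{(w-\kappa')w^n}\,dw=I_{\kappa'}(s). \]
Integrating $|\varphi|^p$ over $[e^{-ps-1},e^{-ps}]$, we find that $\liminf(\pi/p)^n\|\varphi\|_p\ge e^{-s}I_{\kappa'}(s)$. It remains to let $\kappa'\to\kappa$ and take the supremum over $s$.
\end{proof}

\section{The norms $\|P_n^+\|_{q,p}$ for large $n$}

\begin{theorem}\label{largen}
There is an absolute constant $c>0$ such that, for all $n\ge1$ and $2\le p<\infty$,
\[ c\,n^{-\frac{p-1}{2p}}\Big(\sin\frac\pi p\Big)^{-n}\le\|P_n^+\|_{\infty,p}\le\Big(\sin\frac\pi p\Big)^{-n}. \]
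\end{theorem}

This is a quantitative form of the theorem in \cite{KQSS} that $P_n^+$ has no bound from $L^\infty$ to $L^p$ independent of $n$ when $p>2$. The resulting uniform factor $n^{-1/2}$ cannot be improved. Indeed, by Theorem \ref{largep}, the ratio $\|P_n^+\|_{\infty,p}/\|P_n^+\|_{p,p}$ tends to $n^ne^{-n}/n!\sim(2\pi n)^{-1/2}$ as $p\to\infty$.

\begin{proof}[Proof of Theorem \ref{largen}]
The right inequality follows from \eqref{HV}. For the left one, we use Lemma \ref{lower}(a) with $\theta=1/p$ and $\Phi(x)=x^p$. Moving the line of integration to $\re z=1/p$, we see that $\|P_n^+\|_{\infty,p}\ge\|U\|_{L^p(\R)}$, where
\[ U(y)=e^{y/p}\varphi(e^y)=\frac1{2\pi}\int_\R G(\xi)e^{-i\xi y}\,d\xi,\qquad
G(\xi)=\Gamma\Big(\frac1p+i\xi\Big)\,m_{1/p}\Big(\frac1p+i\xi\Big)^n. \]
Put $\beta=\cot(\pi/p)$, so that $0\le\beta\le p/\pi$. For $|\xi|\le1/(10p)$ we have, with absolute implied constants,
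\[ \sin\frac\pi p\cdot m_{1/p}\Big(\frac1p+i\xi\Big)=\frac{\cosh^2(\pi\xi/2)}{\cosh\pi\xi+i\beta\sinh\pi\xi}=\exp\big(-i\pi\beta\xi+O(p^2\xi^2)\big) \]
and $\Gamma(1/p+i\xi)=\Gamma(1/p)(1+O(p|\xi|))$. Let $\Delta=c_0/(p\sqrt n)$ with a sufficiently small absolute constant $c_0$. Then
\[ \re\big(G(\xi)e^{i\pi n\beta\xi}\big)\ge\frac12\,\Gamma(1/p)\Big(\sin\frac\pi p\Big)^{-n},\qquad|\xi|\le\Delta. \]

Let $k$ be the Fej\'er kernel with Fourier transform $(1-|\xi|/\Delta)_+$. It satisfies $\|k\|_1=1$ and $\|k\|_\infty=\Delta/(2\pi)$. By H\"older's inequality,
\begin{align*}
\Big(\frac\Delta{2\pi}\Big)^{1/p}\|U\|_p&\ge\Big|\int_\R U(y-\pi n\beta)k(y)\,dy\Big|\\
&=\frac1{2\pi}\Big|\int_{-\Delta}^\Delta G(\xi)e^{i\pi n\beta\xi}\Big(1-\frac{|\xi|}\Delta\Big)d\xi\Big|
\ge\frac\Delta{4\pi}\Gamma(1/p)\Big(\sin\frac\pi p\Big)^{-n}.
\end{align*}
Since $\Gamma(1/p)\ge p/2$, the theorem follows.
\end{proof}

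This determines the growth rate for all exponents $1\le p\le q\le\infty$ with $p<\infty$ and $q>1$. If $r$ is the point of $[p,q]$ nearest to $2$, then
\[ \lim_{n\to\infty}\|P_n^+\|_{q,p}^{1/n}=\frac1{\sin(\pi/r)}. \]
The upper bound holds because $\|P_n^+\|_{q,p}\le\|P_n^+\|_{r,r}$. The lower bound is trivial if $r=2$, and it follows from Theorem \ref{largen} if $p>2$. If $q<2$, then duality gives $\|P_n^+\|_{q,p}\ge\|P_n^+\|_{q,1}=\|P_n^+\|_{\infty,q/(q-1)}$, and Theorem \ref{largen} applies again.

\section{The weak type constant of $P_1^+$}

The identity \eqref{id} also gives an exact constant at the other endpoint. Davis \cite{Dav} found the best weak type $(1,1)$ constant for the conjugate function of a real function. We have not seen the corresponding constant for the Riesz projection of a complex function in the literature.

\begin{theorem}\label{weak}
If $1\le q\le2$ and $f$ is in $L^q(\T)$, then
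\[ \sigma_1\big(|P_1^+f|\ge\lambda\big)\le\lambda^{-q}\|f\|_q^q,\qquad\lambda>0. \]
Equality holds for $f\equiv\lambda$, so the weak type $(q,q)$ norm of $P_1^+$ is $1$.
\end{theorem}

\begin{proof}
By Kolmogorov's theorem, $P_1^+$ is continuous from $L^1$ to convergence in measure. We may therefore assume that $f$ is a trigonometric polynomial, and by homogeneity that $\lambda=1$. For complex $s$, define
\[ D(s)=\Big((1-|s|)_+^2+2(|s|+\re s)\Big)^{1/2}. \]
This function equals $|1+s|$ for $|s|\le1$ and $2|\re\sqrt s|$ for $|s|\ge1$, so it is subharmonic off the unit circle. It is continuously differentiable near every point of the circle other than $-1$, and hence subharmonic there as well. At $-1$ it is continuous and attains its minimum value $0$. Thus $D$ and $D^q$ are subharmonic in the plane.

With $g$, $h$, and $s=gh$ as in \eqref{id}, it follows that $\int D(s)^q\,d\sigma_1\ge D(0)^q=1$. Where $|g|\ge1$, we have $|g|-|h|\ge1-|s|$, so \eqref{id} gives $D(s)\le|f|$. Everywhere on $\T$ we have $D(s)^2\le1+|f|^2$, and therefore $D(s)^q\le1+|f|^q$ because $q\le2$. We conclude that
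\[ 1\le\|f\|_q^q+\sigma_1(|g|<1), \]
which is the assertion.
\end{proof}

\section{Extensions and comments}

Theorem \ref{largep} carries over to the multiple conjugate function $H_1\cdots H_nf$, where $H_j$ is conjugation in the $j$th variable. We have $iH_j=2R_j-I-E_j$, where $E_j$ is integration in that variable. Hence $i^nH_1\cdots H_n-2^nP_n^+$ is a sum of terms containing at most $n-1$ of the projections $R_j$. By \eqref{HV}, its norm on $L^p$ is $O(p^{n-1})$. Thus
\[ \lim_{p\to\infty}p^{-n}\|H_1\cdots H_n\|_{\infty,p}=\frac1{n!}\Big(\frac{2n}{\pi e}\Big)^n. \]
The limit is the same for real functions, since the function $F$ in the proof of Lemma \ref{lower} is real when $\theta=0$.

By the Hahn--Banach theorem, the unit ball of the dual of $H^1(\T^n)$ is the image under $P_n^+$ of the unit ball of $L^\infty(\T^n)$. Theorem \ref{main} is therefore the sharp John--Nirenberg inequality for the analytic part of the product BMO space of Chang and Fefferman \cite{CF}, equipped with this dual norm.

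Two questions remain unanswered. We do not know whether the ratio of the two sides in the first formula of Theorem \ref{largep} has a limit as $p\to\infty$ when $n>1$. Nor do we know whether the power $n^{-(p-1)/(2p)}$ in Theorem \ref{largen} is the correct one for each fixed $p>2$.

\end{document}
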